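\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Stability for the Affine Sobolev Inequality\\ by Comparison of Deficits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Frank, Li and Yang for the affine Sobolev inequality with $p\ge2$, including both remainder terms. The main step holds for all $1<p<n$: the affine deficit of a function is comparable to the smallest classical Sobolev deficit among its volume-preserving linear images. It follows by testing the sharp anisotropic Sobolev inequality with a suitably chosen norm. The same estimate also gives the companion theorem on critical points.
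\end{abstract}

\section{Introduction and main results}

A stability theorem for a sharp inequality bounds the distance to the optimizers by the difference between the two sides. This paper gives a short proof of the theorem of this kind that Frank, Li and Yang \cite{fly} obtained for the affine Sobolev inequality.

Let $1<p<n$ and $q:=p^*=np/(n-p)$. Let $\dot W^{1,p}$ be the space of real functions $f\in L^q(\mathbb R^n)$ with $\nabla f\in L^p$. Writing $\nabla_\xi f:=\xi\cdot\nabla f$, define the \emph{affine Sobolev energy}
\[
\mathcal E_p(f):=\left[\int_{\mathbb S^{n-1}}\|\nabla_\xi f\|_p^{-n}\,d\xi\right]^{-1/n},\qquad \mathcal E_p(0):=0 .
\]
The sharp affine \cite{z99,lyz02} and classical \cite{a76,t76} Sobolev inequalities say that the \emph{deficits}
\[
D_{\rm aff}(f):=\mathcal E_p(f)^p-S_{\rm aff}^p\|f\|_q^p,\qquad
D_{\rm Sob}(f):=\|\nabla f\|_p^p-S_{\rm Sob}^p\|f\|_q^p
\]
are nonnegative. The first is invariant under $f\mapsto f\circ T$ for $T\in\operatorname{SL}(n)$. Let $\mathcal M_{\rm aff}\supset\mathcal M_{\rm Sob}$ be the respective sets of nonzero optimizers. For $p\ge2$, put
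\[
d(f,v):=\|\nabla(f-v)\|_p^p+\int_{\mathbb R^n}|\nabla v|^{p-2}|\nabla(f-v)|^2 .
\]

\begin{theorem}\label{thm-stab}
Let $2\le p<n$. There is $c_{n,p}>0$ such that, for all $f\in\dot W^{1,p}$,
\[
D_{\rm aff}(f)\ge c_{n,p}\inf_{v\in\mathcal M_{\rm Sob},\,T\in\operatorname{SL}(n)}d(f\circ T,v).
\]
\end{theorem}

This is \cite[Theorem 1.1]{fly} in the strengthened form proved there, with $\mathcal M_{\rm Sob}$ in place of the larger set $\mathcal M_{\rm aff}$. We derive it from the following comparison, which appears to be new for $p\ne2$.

\begin{theorem}\label{thm-comp}
Let $1<p<n$. There are $c_{n,p},C_{n,p}>0$ such that, for all $f\in\dot W^{1,p}$,
\[
c_{n,p}\min_{T\in\operatorname{SL}(n)}D_{\rm Sob}(f\circ T)\le D_{\rm aff}(f)\le C_{n,p}\min_{T\in\operatorname{SL}(n)}D_{\rm Sob}(f\circ T).
\]
\end{theorem}

\begin{remark}
\begin{enumerate}[{\rm(i)}]
\item The upper bound is Jensen's inequality. For $p=2$ the two quantities are known to be proportional \cite{st18}.
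\item Let $1<p<2$, $f\neq0$, and let $g=f\circ T$ attain the minimum. Theorem \ref{thm-comp} and \cite[Theorem 1.1]{fz22} give $D_{\rm aff}(f)\ge c\|\nabla g\|_p^{p-2}\inf_{v\in\mathcal M_{\rm Sob}}\|\nabla(g-v)\|_p^2$. This recovers the sharp estimate of \cite{flz2}.
\item As in \cite{fly}, the constants come from compactness and are not explicit. The optimality of the exponents is shown in \cite{fly}, and we do not revisit it.
\end{enumerate}
\end{remark}

The method also proves the second main result of \cite{fly}, again in its strengthened form. The \emph{affine $p$-Laplacian} and the \emph{affine Euler--Lagrange residual} are
\begin{align*}
\Delta_p^{\rm aff}f&:=\mathcal E_p(f)^{n+p}\operatorname{div}\int_{\mathbb S^{n-1}}\|\nabla_\xi f\|_p^{-n-p}|\nabla_\xi f|^{p-2}(\nabla_\xi f)\,\xi\,d\xi,\\
\delta_{\rm aff}(f)&:=\sup_{T\in\operatorname{SL}(n)}\left\|\Delta_p^{\rm aff}(f\circ T)+S_{\rm aff}^p|f\circ T|^{q-2}(f\circ T)\right\|_{\dot W^{-1,p'}},
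\end{align*}
where $p'=p/(p-1)$. Let $\mathcal M_{\rm Sob}^{(1)}:=\{v\in\mathcal M_{\rm Sob}:\|v\|_q=1\}$.

\begin{theorem}\label{thm-crit}
Let $2\le p<n$. There is $c_{n,p}>0$ such that every $f\in\dot W^{1,p}$ with $\frac12S_{\rm aff}^p\le\mathcal E_p(f)^p\le\frac32S_{\rm aff}^p$ satisfies
\[
\delta_{\rm aff}(f)\ge c_{n,p}\inf_{v\in\mathcal M^{(1)}_{\rm Sob},\,T\in\operatorname{SL}(n)}d(f\circ T,v)^{\frac{p-1}p}.
\]
\end{theorem}

In \cite{fly} the two terms of $d$ are raised to the power $(p-1)/p$ separately. This changes the right-hand side by a factor of at most $2$.

\subsection{Background}

\subsubsection*{Classical and affine stability}

Sharp gradient stability for the classical inequality is due to Bianchi and Egnell \cite{be91} for $p=2$. For general $p$ it is due to Figalli and Zhang \cite{fz22}, who built on \cite{fn19}. The weighted quadratic term was added in \cite{fp24,iz25}, and critical points were treated in \cite{lz25}.

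In the affine case, Fan, Li and Zhang \cite{flz1} proved Theorem \ref{thm-stab} without the weighted term, independently of \cite{fly}, and later treated $1<p<2$ \cite{flz2}. These three papers carry out the Figalli--Zhang scheme for the functional $\mathcal E_p$ itself. They need a compactness theorem for affine minimizing sequences, a nonlinear expansion of $\mathcal E_p$ around an optimizer, and a spectral gap for the resulting nonlocal Hessian. Our proof of Theorem \ref{thm-stab} needs none of these.

\subsubsection*{Anisotropic norms and centroid bodies}

Haddad, Jim\'enez and Montenegro \cite{hjm16} derived the affine Sobolev inequality from the anisotropic one and the $L_p$ Busemann--Petty centroid inequality, using a norm built from $f$; see also \cite{n16}. Mar\'in Sola \cite{ms26} recently used that norm to transfer Euclidean stability estimates to affine Faber--Krahn and isocapacitary inequalities, with a loss in the exponent when $p\ne2$. We avoid such a loss by testing with a different norm.

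The linear position that we use is that of the $L_p$ John ellipsoid \cite{lyz05,hl16}. Expanding near the ball, and removing the harmonics of degree two by a linear map, is a familiar device for projection and centroid bodies \cite{sz17,i18,r26}. The multipliers in Lemma \ref{lem-mult} also enter the spectral analysis in \cite{fly}.

\subsection{Organization of this paper}

\subsubsection*{Outline of the proof of Theorem \ref{thm-stab}}

Up to constants, the classical and affine energies are the means of order $1$ and $-n/p$ of the function $\xi\mapsto\|\nabla_\xi f\|_p^p$ on the sphere. Normalize this function to be $1+b$, where $b$ has mean zero, and put $s:=1+n/p$. For small $b$ the two means differ by about $\frac s2$ times the variance of $b$.

After a linear change of variables, $b$ has no harmonics of degree two. The anisotropic Sobolev inequality for the norm generated by the weight $1-2sb$ then shows that $D_{\rm Sob}(f)$ is at least about $s$ times the variance of $b$. So only about half of the classical deficit can be lost. If $b$ is not small, the Arzel\`a--Ascoli theorem on the sphere bounds the affine deficit away from zero. This proves Theorem \ref{thm-comp} in Section \ref{sec-comp}.

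Theorem \ref{thm-stab} then follows from the classical estimate of \cite{fp24,iz25}. We do not quote that estimate. Section \ref{sec-stab} proves it by a condensed form of the argument in \cite{be91,fz22}.

\subsubsection*{Outline of the proof of Theorem \ref{thm-crit}}

Section \ref{sec-crit} is not needed for Theorem \ref{thm-stab}. It first shows that almost critical points are close to an optimizer. The variance bound of Section \ref{sec-comp} then controls the difference between the affine and the classical $p$-Laplacian.

\subsection{Notation and quoted results}

Constants $c,C>0$, and those implicit in $\lesssim$, $\sim$ and $O(\cdot)$, depend only on $n$ and $p$, except in Proposition \ref{prop-compact}. Put $S:=S_{\rm Sob}^p$ and
\[
U(x):=c_0(1+|x|^{p'})^{\frac{p-n}p},\qquad\text{with $c_0>0$ chosen so that } \|U\|_q=1 .
\]
Then $-\operatorname{div}(|\nabla U|^{p-2}\nabla U)=SU^{q-1}$. A \emph{rescaling} of $f$ is a function $f_{\lambda,z}(x):=\lambda^{n/q}f(\lambda(x-z))$ with $\lambda>0$ and $z\in\mathbb R^n$. The set $\mathcal M_{\rm Sob}$ consists of the nonzero multiples of the rescalings of $U$.

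We write $\mathbb B$ for the unit ball, and $h_K$, $\rho_K$, $\|\cdot\|_K$ for the support function, radial function and gauge of an origin-symmetric convex body $K$. The mean over $\mathbb S^{n-1}$ is denoted by $\langle\cdot\rangle$, and
\[
m:=\langle|\xi_1|^p\rangle,\qquad s:=1+\frac np,\qquad \kappa:=m\,|\mathbb S^{n-1}|^{-p/n}.
\]
With this notation $S_{\rm aff}^p=\kappa S$ \cite{lyz02}. For even $w\in C(\mathbb S^{n-1})$, the \emph{$L_p$ cosine transform} is
\[
\mathcal Cw(\zeta):=m^{-1}\big\langle w(\xi)\,|\xi\cdot\zeta|^p\big\rangle_\xi,\qquad\zeta\in\mathbb R^n .
\]
Thus $\mathcal C1(\zeta)=|\zeta|^p$. If $w>0$, then $(\mathcal Cw)^{1/p}$ is a norm, so it is the support function of a convex body $K_w$. We set $V(w):=|K_w|/|\mathbb B|$.

Apart from standard formulas, the proof of Theorem \ref{thm-stab} quotes four results.

\begin{enumerate}[{\rm(A)}]
\item \emph{The anisotropic Sobolev inequality} \cite{aftl97,cnv04}. For every origin-symmetric convex body $K$ and every $f\in\dot W^{1,p}$,
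\[
\int_{\mathbb R^n}h_K(\nabla f)^p\ge S\,(|K|/|\mathbb B|)^{p/n}\|f\|_q^p .
\]
Equality holds for multiples of rescalings of $U_K(x):=(1+\|x\|_K^{p'})^{(p-n)/p}$.

\item \emph{The $L_p$ Busemann--Petty centroid inequality} \cite{lyz00}. If $L$ is an origin-symmetric convex body with $|L|=|\mathbb B|$, then $V(\rho_L^{n+p})\ge1$, with equality only if $L$ is an ellipsoid. (For $w=\rho_L^{n+p}$, the body $K_w$ is the centroid body $\Gamma_pL$.)

\item \emph{Compactness for the classical inequality} \cite{l85}. If $\|f_k\|_q\to1$ and $\|\nabla f_k\|_p^p\to S$, then, after passing to a subsequence, rescaling and changing signs, $f_k\to U$ in $\dot W^{1,p}$.

\item \emph{The classical spectral gap} (\cite{fn19} and \cite[Propositions 3.2 and 3.6]{fz22}). Let $p\ge2$. Let $X$ be the closure, in the norm $(\int|\nabla U|^{p-2}|\nabla\psi|^2)^{1/2}$, of the compactly supported $C^1$ functions that are constant near the origin. Then $X$ embeds compactly in $L^2(U^{q-2}dx)$. Put
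\[
Q_x(y):=|x|^{p-2}|y|^2+(p-2)|x|^{p-4}(x\cdot y)^2,\qquad N(\psi):=(q-1)S\int U^{q-2}\psi^2 .
\]
There is $\gamma>0$ such that $\int Q_{\nabla U}(\nabla\psi)\ge(1+\gamma)N(\psi)$ for all $\psi\in X$ with $\psi\perp\mathcal T$. Here $\mathcal T$ is spanned by $U$, $\partial_1U,\dots,\partial_nU$ and $\frac nqU+x\cdot\nabla U$, and orthogonality is taken in $L^2(U^{q-2}dx)$.
\end{enumerate}

\section{Comparison of the two deficits}\label{sec-comp}

In this section $1<p<n$. For $0\ne f\in\dot W^{1,p}$, define
\[
a_f(\xi):=m^{-1}\|\nabla_\xi f\|_p^p,\qquad\xi\in\mathbb R^n .
\]
This is the $p$-th power of a norm, since a nonzero function in $L^q$ cannot be constant along a fixed direction. It is unchanged by rescalings, and $a_{f\circ T}=a_f\circ T$ for $T\in\operatorname{SL}(n)$.

If $a$ is the $p$-th power of any norm, put
\[
M(a):=\langle a^{-n/p}\rangle^{-p/n},\qquad L_a:=\{x:a(x)\le M(a)\},\qquad w_a:=(M(a)/a)^s\quad\text{on }\mathbb S^{n-1}.
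\]
Then $w_a=\rho_{L_a}^{n+p}$, $|L_a|=|\mathbb B|$ and $\langle w_aa\rangle=M(a)$. By Jensen's inequality $M(a)\le\langle a\rangle$, with equality only if $a$ is constant on the sphere. The two deficits are
\begin{equation}\label{eq-deficits}
D_{\rm Sob}(f)=\langle a_f\rangle-S\|f\|_q^p,\qquad \kappa^{-1}D_{\rm aff}(f)=M(a_f)-S\|f\|_q^p .
\end{equation}
Fubini's theorem and (A) give, for every positive even $w\in C(\mathbb S^{n-1})$,
\begin{equation}\label{eq-test}
\langle wa_f\rangle=\int_{\mathbb R^n}\mathcal Cw(\nabla f)\ge S\,V(w)^{p/n}\|f\|_q^p .
\end{equation}
The choice $w=w_{a_f}$, together with (B), is the proof of the affine inequality in \cite{hjm16}.

\subsection{Multipliers and minimal position}

By the Funk--Hecke formula, $\mathcal C$ acts on spherical harmonics of even degree $\ell$ as multiplication by a number $\beta_\ell$. These numbers are well known (see, for instance, \cite{r26}):
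\[
\beta_0=1,\qquad \beta_{\ell+2}=\frac{p-\ell}{n+p+\ell}\,\beta_\ell .
\]
On the same harmonics, the operator $p-n-\Delta_{\mathbb S^{n-1}}$ has the eigenvalue
\[
\nu_\ell:=\ell(\ell+n-2)+p-n=(\ell-1)(\ell+n-1)+p-1 .
\]

\begin{lemma}\label{lem-mult}
For all even $\ell\ge4$ we have $\nu_\ell\beta_\ell^2\le p/(2s)$.
\end{lemma}

\begin{proof}
Note that $\beta_2=1/s$ and $\nu_2=n+p$, so $\nu_2\beta_2=p$. Since $|\beta_\ell|$ is nonincreasing, for $\ell\ge4$ we have
\[
|\beta_\ell|\le|\beta_4|=\frac{|p-2|}{n+p+2}\cdot\frac1s\le\frac1{2s}.
\]
It remains to show that $\nu_\ell|\beta_\ell|$ is nonincreasing for even $\ell\ge2$. As $\nu_{\ell+2}-\nu_\ell=2(n+2\ell)$, this amounts to
\[
2(n+2\ell)\,|\ell-p|\le\nu_\ell\,(n+2\min\{\ell,p\}).
\]
If $\ell\le p$, this follows from $2(p-\ell)\le n+p\le\nu_\ell$. If $\ell>p$, the left-hand side is at most $4(\ell+n-1)(\ell-1)\le4\nu_\ell$, and $4\le n+2p$.
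\end{proof}

We say that $f\ne0$ is in \emph{minimal position} if $\|\nabla f\|_p\le\|\nabla(f\circ T)\|_p$ for all $T\in\operatorname{SL}(n)$. Every $f\ne0$ has an image $f\circ T$ in minimal position, because $\|\nabla(f\circ T)\|_p^p=\langle a_f\circ T\rangle$ is continuous in $T$ and tends to infinity with $\|T\|$.

\begin{lemma}\label{lem-pos}
\begin{enumerate}[{\rm(i)}]
\item If $f$ is in minimal position, then $a_f$ is orthogonal to the spherical harmonics of degree two, and $n^{-1}\|\nabla f\|_p\le\|\nabla_\xi f\|_p\le\|\nabla f\|_p$ for all $\xi\in\mathbb S^{n-1}$.
\item Let $f_k$ be in minimal position with $\|\nabla f_k\|_p\sim1$. Along a subsequence, $a_{f_k}$ converges locally uniformly to the $p$-th power $a$ of a norm. If $L_a$ is an ellipsoid, then $a$ is constant on the sphere.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $A$ be symmetric and trace-free. Differentiating $\int|e^{tA}\nabla f|^p$ at its minimum point $t=0$ gives
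\[
\int|\nabla f|^{p-2}\,\nabla f\cdot A\nabla f=0 .
\]
Every harmonic of degree two has the form $Y(\xi)=\xi\cdot A\xi$, and $\mathcal CY(\zeta)=\beta_2|\zeta|^{p-2}\zeta\cdot A\zeta$. Hence $\langle Ya_f\rangle=\int\mathcal CY(\nabla f)=0$. Taking $A=\xi\otimes\xi-I/n$ and using H\"older's inequality, we get
\[
n^{-1}\|\nabla f\|_p^p=\int|\nabla f|^{p-2}|\nabla_\xi f|^2\le\|\nabla f\|_p^{p-1}\|\nabla_\xi f\|_p .
\]
The upper bound on $\|\nabla_\xi f\|_p$ is trivial.

(ii) By (i), the norms $a_{f_k}^{1/p}$ are uniformly comparable to the Euclidean norm. They are therefore equi-Lipschitz, and the Arzel\`a--Ascoli theorem gives the limit $a$. It inherits the property $\langle a\rangle\le\langle a\circ T\rangle$ for all $T\in\operatorname{SL}(n)$. If $L_a$ is an ellipsoid, then $L_a=T\mathbb B$ for some such $T$, and $a\circ T=M(a)$ on the sphere. Thus $\langle a\rangle\le M(a)$, which forces $a$ to be constant there.
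\end{proof}

\subsection{Expansion of the volume}

Here $\nabla$, $\nabla^2$ and $\Delta$ are taken on the sphere. If the support function $h$ of $K$ is $C^2$, then the surface area measure of $K$ has density $\det(\nabla^2h+hI)$. Consequently, for one such body and for a smooth family of them,
\begin{equation}\label{eq-vol}
\frac{|K|}{|\mathbb B|}=\big\langle h\det(\nabla^2h+hI)\big\rangle,\qquad
\frac d{dt}\frac{|K_t|}{|\mathbb B|}=n\big\langle\partial_th_t\,\det(\nabla^2h_t+h_tI)\big\rangle ;
\end{equation}
see \cite[Section 2.5 and Lemma 7.5.3]{s14}.

\begin{lemma}\label{lem-vol}
Let $\phi\in C(\mathbb S^{n-1})$ be even and orthogonal to the harmonics of degrees $0$ and $2$. If $\|\phi\|_\infty$ is small enough, depending only on $n$ and $p$, then
\[
V(1+\phi)^{p/n}\ge1-\Big(\frac1{4s}+C\|\phi\|_\infty\Big)\langle\phi^2\rangle .
\]
\end{lemma}

\begin{proof}
Let $u$ be the restriction of $\mathcal C\phi$ to the sphere. Since $p>1$, the kernel $|\xi\cdot\zeta|^{p-2}$ is integrable in each variable, with integral independent of the other. So $u\in C^2$, and differentiation under the integral gives
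\begin{equation}\label{eq-G}
G(\zeta):=(|u|+|\nabla u|+|\nabla^2u|)(\zeta)\lesssim\big\langle|\phi(\xi)|\,|\xi\cdot\zeta|^{p-2}\big\rangle_\xi .
\end{equation}
It follows that $\|G\|_\infty\lesssim\|\phi\|_\infty$ and, by the Cauchy--Schwarz inequality, $\langle G^2\rangle\lesssim\langle\phi^2\rangle$. Hence $\langle G^3\rangle\lesssim\|\phi\|_\infty\langle\phi^2\rangle$.

For $0\le t\le1$, the support function of $K_{1+t\phi}$ is $h_t=(1+tu)^{1/p}$. Pointwise on the sphere,
\begin{align*}
\partial_th_t&=\frac up\Big(1+\frac tp(1-p)u+O(G^2)\Big),\\
\det(\nabla^2h_t+h_tI)&=1+\frac tp\big(\Delta u+(n-1)u\big)+O(G^2).
\end{align*}
Insert these in the second formula of \eqref{eq-vol}, use $\langle u\rangle=0$, and integrate over $t\in[0,1]$. This gives
\[
V(1+\phi)=1-\frac n{2p^2}\big\langle u\,(p-n-\Delta)u\big\rangle+O(\langle G^3\rangle).
\]
The harmonic components $\phi_\ell$ of $\phi$ vanish unless $\ell\ge4$ is even. So, by Lemma \ref{lem-mult},
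\[
\big\langle u\,(p-n-\Delta)u\big\rangle=\sum_\ell\nu_\ell\beta_\ell^2\langle\phi_\ell^2\rangle\le\frac p{2s}\langle\phi^2\rangle .
\]
Therefore $V(1+\phi)\ge1-\big(\frac n{4ps}+C\|\phi\|_\infty\big)\langle\phi^2\rangle$. Raising this to the power $p/n$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm-comp}}

The following bound is the main step of the paper.

\begin{proposition}\label{prop-key}
Let $f$ be in minimal position, and put $b:=a_f/\langle a_f\rangle-1$ on the sphere. If $\|b\|_\infty$ is small enough, depending only on $n$ and $p$, then
\[
D_{\rm Sob}(f)\ge(s-C\|b\|_\infty)\,\langle b^2\rangle\,\|\nabla f\|_p^p .
\]
\end{proposition}

\begin{proof}
We may assume that $\|\nabla f\|_p=1$. Then $a_f=1+b$ and $\Lambda:=S\|f\|_q^p\le1$. By Lemma \ref{lem-pos}(i), Lemma \ref{lem-vol} applies to $\phi=-2sb$. Inequality \eqref{eq-test} with $w=1-2sb$ now reads
\[
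1-2s\langle b^2\rangle\ge\Lambda\big(1-(s+C\|b\|_\infty)\langle b^2\rangle\big)\ge\Lambda-(s+C\|b\|_\infty)\langle b^2\rangle .
\]
Since $D_{\rm Sob}(f)=1-\Lambda$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-comp}]
By invariance and homogeneity, we may assume that $f$ is in minimal position and $\|\nabla f\|_p=1$. The minimum in the theorem is then $D_{\rm Sob}(f)$. Write $a_f=1+b$. By \eqref{eq-deficits},
\[
\kappa^{-1}D_{\rm aff}(f)=D_{\rm Sob}(f)-\big(1-M(a_f)\big).
\]
As $M(a_f)\le1$, the upper bound follows. For the lower bound we distinguish two cases, according to a small number $\varepsilon=\varepsilon(n,p)$.

\emph{Case 1: $\|b\|_\infty\le\varepsilon$.} Taylor's formula and $\langle b\rangle=0$ give
\[
1-M(a_f)=\Big(\frac s2+O(\|b\|_\infty)\Big)\langle b^2\rangle .
\]
By Proposition \ref{prop-key}, we can fix $\varepsilon$ so small that this is at most $\frac23D_{\rm Sob}(f)$. Then $D_{\rm aff}(f)\ge\frac\kappa3D_{\rm Sob}(f)$.

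\emph{Case 2: $\|b\|_\infty>\varepsilon$.} Since $D_{\rm Sob}(f)\le1$, it suffices to bound $D_{\rm aff}(f)$ below by a positive constant. Suppose instead that $D_{\rm aff}(f_k)\to0$ for a sequence of functions in this case. By Lemma \ref{lem-pos}(ii) we may assume that $a_{f_k}\to a$. Then $S\|f_k\|_q^p\to M(a)$ by \eqref{eq-deficits}. Applying \eqref{eq-test} with the fixed weight $w_a$ and letting $k\to\infty$, we find
\[
M(a)=\langle w_aa\rangle\ge V(w_a)^{p/n}M(a).
\]
So $V(w_a)\le1$, and $L_a$ is an ellipsoid by (B). By Lemma \ref{lem-pos}(ii), $a$ is constant on the sphere. This contradicts $\langle a\rangle=1$ and $\|a-1\|_\infty\ge\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{thm-stab}}\label{sec-stab}

From now on $2\le p<n$, so that $q>2$. This section concerns only the classical inequality. We begin with a variant of \cite[Lemma 4.1]{fz22}.

\begin{lemma}\label{lem-orth}
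Let $f_k\to U$ in $\dot W^{1,p}$. For large $k$, some rescaling of $f_k$ equals $c_k(U+\varphi_k)$, where $c_k\to1$, $\varphi_k\to0$ in $\dot W^{1,p}$, and $\varphi_k\perp\mathcal T$.
\end{lemma}

\begin{proof}
The continuous functions $(\lambda,z)\mapsto\int U_{\lambda,z}^{q-1}f_k$ tend to zero as $|\log\lambda|+|z|\to\infty$. They converge uniformly to $\int U_{\lambda,z}^{q-1}U$. By H\"older's inequality, this limit attains its maximum $1$ only at $(1,0)$. So, for large $k$, they attain maxima $c_k\to1$ at points $(\lambda_k,z_k)\to(1,0)$. After rescaling $f_k$, the maximum is attained at $(1,0)$, and still $f_k\to U$.

Put $\varphi_k:=f_k/c_k-U$. Then $\int U^{q-1}\varphi_k=0$. Let $Z$ be a derivative of $U_{\lambda,z}$ with respect to $\lambda$ or $z_i$ at $(1,0)$. Maximality gives $\int U^{q-2}Zf_k=0$, and $\|U_{\lambda,z}\|_q=1$ gives $\int U^{q-1}Z=0$. Hence $\varphi_k\perp\mathcal T$.
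\end{proof}

Next consider the Taylor remainder
\[
R(x,y):=|x+y|^p-|x|^p-p|x|^{p-2}x\cdot y=p\int_0^1(1-t)\,Q_{x+ty}(y)\,dt .
\]
In Section \ref{sec-crit} we shall also need $\widetilde R(x,y):=R(x+y,-y)=p\int_0^1t\,Q_{x+ty}(y)\,dt$. Each $F\in\{R,\widetilde R\}$ satisfies
\begin{equation}\label{eq-F}
F(x,y)\sim|x|^{p-2}|y|^2+|y|^p,\qquad F(x,y)=\Big(\frac p2+o(1)\Big)Q_x(y)\quad\text{as }\frac{|y|}{|x|}\to0 .
\end{equation}
For the first relation, note that $Q_x(y)\sim|x|^{p-2}|y|^2$. The integrals of $|x+ty|^{p-2}$ against $t\,dt$ and $(1-t)\,dt$ are continuous, positive for $(x,y)\ne0$, and homogeneous of degree $p-2$. So both are comparable to $|x|^{p-2}+|y|^{p-2}$.

\begin{lemma}\label{lem-local}
Let $\varphi_k\to0$ in $\dot W^{1,p}$ with $\varphi_k\perp\mathcal T$. Put $g_k:=U+\varphi_k$ and $d_k:=d(g_k,U)$. Then $d_k\to0$, $N(\varphi_k)\lesssim d_k$, and
\begin{equation}\label{eq-exp}
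\|\nabla g_k\|_p^p=S+\int R(\nabla U,\nabla\varphi_k),\qquad S\|g_k\|_q^p=S+\frac p2N(\varphi_k)+o(d_k).
\end{equation}
Moreover, for $F\in\{R,\widetilde R\}$ and all large $k$,
\begin{equation}\label{eq-coercive}
\int F(\nabla U,\nabla\varphi_k)-\frac p2N(\varphi_k)\ge c\,d_k .
\end{equation}
\end{lemma}

\begin{proof}
By H\"older's inequality and density, $\dot W^{1,p}$ embeds continuously in $X$. Hence $d_k\to0$, and $N(\varphi_k)\lesssim d_k$ by (D). We also have $\|\varphi_k\|_q^q\lesssim d_k^{q/p}=o(d_k)$.

The linear terms in \eqref{eq-exp} vanish because
\[
\int|\nabla U|^{p-2}\nabla U\cdot\nabla\varphi_k=S\int U^{q-1}\varphi_k=0 .
\]
This proves the first identity. Since $q>2$, for every $\eta>0$ there is $C_\eta$ such that
\[
\Big||1+t|^q-1-qt-\tfrac{q(q-1)}2t^2\Big|\le\eta t^2+C_\eta|t|^q\qquad(t\in\mathbb R).
\]
Take $t=\varphi_k/U$, multiply by $U^q$, integrate, and raise to the power $p/q$. This proves the second identity.

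For \eqref{eq-coercive} we may assume that $\varphi_k\ne0$. Put $\varepsilon_k^2:=\int F(\nabla U,\nabla\varphi_k)$ and $\psi_k:=\varphi_k/\varepsilon_k$. By \eqref{eq-F}, $\varepsilon_k^2\sim d_k$, and $\psi_k$ is bounded in $X$. It suffices to prove that
\[
\limsup_{k\to\infty}\frac p2N(\psi_k)\le\frac1{1+\gamma}.
\]
Pass to a subsequence that realizes the upper limit and along which $\psi_k\rightharpoonup\psi$ in $X$ and $\nabla\varphi_k\to0$ almost everywhere. By the compact embedding, $N(\psi_k)\to N(\psi)$ and $\psi\perp\mathcal T$.

Egorov's theorem gives increasing sets $\Omega_j$, covering almost all of $\mathbb R^n$, on each of which $|\nabla\varphi_k|/|\nabla U|\to0$ uniformly. By \eqref{eq-F} and weak lower semicontinuity,
\[
1\ge\liminf_{k\to\infty}\varepsilon_k^{-2}\int_{\Omega_j}F(\nabla U,\nabla\varphi_k)
=\frac p2\liminf_{k\to\infty}\int_{\Omega_j}Q_{\nabla U}(\nabla\psi_k)\ge\frac p2\int_{\Omega_j}Q_{\nabla U}(\nabla\psi).
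\]
Letting $j\to\infty$ and applying (D), we obtain $1\ge\frac p2(1+\gamma)N(\psi)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-stab}]
By Theorem \ref{thm-comp}, it suffices to prove that $D_{\rm Sob}(f)\ge c\inf_{v\in\mathcal M_{\rm Sob}}d(f,v)$ for all $f$. If this fails, there are $f_k\neq0$ with
\begin{equation}\label{eq-contra}
D_{\rm Sob}(f_k)<\frac1k\inf_{v\in\mathcal M_{\rm Sob}}d(f_k,v).
\end{equation}
This inequality is preserved by rescalings and by multiplication with nonzero constants. Normalize $\|\nabla f_k\|_p^p=S$. Letting $v\to0$ shows that the infimum is at most $S$, so $\|f_k\|_q\to1$. By (C) and Lemma \ref{lem-orth}, we may replace $f_k$ by $g_k=U+\varphi_k$ as in Lemma \ref{lem-local}. That lemma gives
\[
D_{\rm Sob}(g_k)=\int R(\nabla U,\nabla\varphi_k)-\frac p2N(\varphi_k)+o(d_k)\ge(c-o(1))\,d_k .
\]
But \eqref{eq-contra} gives $D_{\rm Sob}(g_k)<d_k/k$, a contradiction.
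\end{proof}

\section{Proof of Theorem \ref{thm-crit}}\label{sec-crit}

For positive even $w\in C(\mathbb S^{n-1})$, put
\[
\mathcal A_w:=\tfrac1p\nabla\mathcal Cw,\qquad P_w(f):=-\operatorname{div}\mathcal A_w(\nabla f)-S|f|^{q-2}f .
\]
Write $P(f)$ for $P_w(f)$ with $w=w_{a_f}$. Comparing definitions, we see that
\[
-\Delta_p^{\rm aff}f-S_{\rm aff}^p|f|^{q-2}f=\kappa P(f).
\]
The energy hypothesis of the theorem becomes $\frac12S\le M(a_f)\le\frac32S$.

The Hessian of $\mathcal Cw$ lies between $\min w$ and $\max w$ times that of $|\zeta|^p$. With constants depending on $w$, it follows that
\begin{equation}\label{eq-ell}
D^2\mathcal Cw(\zeta)\sim|\zeta|^{p-2}I,\qquad(\mathcal A_w(\zeta)-\mathcal A_w(\zeta'))\cdot(\zeta-\zeta')\gtrsim|\zeta-\zeta'|^p .
\end{equation}

We quote three further results.

\begin{enumerate}
\item[(E)] A bounded sequence in $\dot W^{1,p}$ that does not tend to zero in $L^q$ has a subsequence which, after rescalings, has a nonzero weak limit \cite{j99}.

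\item[(F)] Every positive solution $v\in\dot W^{1,p}$ of $P_w(v)=0$ is a multiple of a rescaling of $U_{K_w}$ \cite[Theorem 1.1]{cfr20}. That theorem requires $H:=h_{K_w}$ to be $C^2$ away from the origin, with $HD^2H+\nabla H\otimes\nabla H\sim I$. This follows from \eqref{eq-ell}, since $D^2H^p=pH^{p-2}(HD^2H+(p-1)\nabla H\otimes\nabla H)$ and $D^2H\ge0$.

\item[(G)] Let $L$ be an origin-symmetric convex body and let $\theta\in\mathbb S^{n-1}$. For $x\in L$, let $\mu(x)$ be the $\theta$-coordinate of the midpoint of the chord of $L$ through $x$ parallel to $\theta$. The sets $L_t:=\{x-t\mu(x)\theta:x\in L\}$, $0\le t\le2$, are origin-symmetric convex bodies of equal volume, and $L_2$ is a mirror image of $L$. The function $t\mapsto|\Gamma_pL_t|$ is convex, and it is strictly convex unless $\mu$ is linear \cite[Theorem 2.2]{cg02}.
\end{enumerate}

\subsection{Relative compactness}

Step 1 below is the usual Palais--Smale argument, as in \cite{bm92,mw10,fly}. In Step 2, the idea of identifying critical bodies by continuous Steiner symmetrization comes from \cite{msy25,dw26,fly}; see also \cite{lx26}. Here we combine it with \eqref{eq-test} and (G).

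\begin{proposition}\label{prop-compact}
Let $f_k$ be in minimal position, with $\frac12S\le M(a_{f_k})\le\frac32S$ and $P(f_k)\to0$ in $\dot W^{-1,p'}$. After passing to a subsequence, rescaling and changing signs, $f_k\to U$ in $\dot W^{1,p}$.
\end{proposition}

\begin{proof}
We pass to subsequences without comment.

\emph{Step 1. Convergence to an anisotropic optimizer.} By Lemma \ref{lem-pos}, $\|\nabla f_k\|_p\sim1$ and $a_{f_k}\to a$. Put $w:=w_a$ and $E(g):=\int\mathcal Cw(\nabla g)$. The weights $w_{a_{f_k}}$ converge uniformly to $w$, so $P_w(f_k)\to0$. By \eqref{eq-test} and (B),
\begin{equation}\label{eq-E}
E(g)\ge S\|g\|_q^p\qquad\text{for all }g\in\dot W^{1,p}.
\end{equation}
Testing $P_w(f_k)$ with $f_k$ gives $\lim S\|f_k\|_q^q=\lim E(f_k)=M(a)\in[\frac12S,\frac32S]$. By (E), after rescaling, $f_k\to v\ne0$ weakly in $\dot W^{1,p}$ and almost everywhere.

Let $r_k:=f_k-v$, let $\tau_k$ be its truncation at the levels $\pm1$, and let $0\le\chi\in C_c^\infty(\mathbb R^n)$. Then $\nabla\tau_k\rightharpoonup0$ in $L^p$, and $\tau_k\to0$ in $L^q_{\rm loc}$. Testing $P_w(f_k)$ with $\chi\tau_k$ therefore yields
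\[
\int_{\{|r_k|<1\}}\chi\,\big(\mathcal A_w(\nabla f_k)-\mathcal A_w(\nabla v)\big)\cdot\nabla r_k\to0 .
\]
By \eqref{eq-ell}, $\nabla r_k\to0$ locally in measure, so we may assume that it tends to zero almost everywhere. Hence $P_w(v)=0$. Testing this with the positive and negative parts of $v$ gives $E(v_\pm)=S\|v_\pm\|_q^q$.

Apply the Brezis--Lieb lemma to $f_k$, and to $\nabla_\xi f_k(x)$ on $\mathbb R^n\times\mathbb S^{n-1}$ with the weight $w$. It gives
\[
\|v_+\|_q^q+\|v_-\|_q^q+\lim\|r_k\|_q^q\le\tfrac32,\qquad E(r_k)=S\|r_k\|_q^q+o(1).
\]
By \eqref{eq-E}, each of the three summands is either $0$ or at least $1$. Since $v\ne0$, we conclude that $v$ has one sign, say $v\ge0$, and that $r_k\to0$ in $\dot W^{1,p}$. In particular $a_v=a$. The weak Harnack inequality \cite{t67} gives $v>0$. By (F) and (A), equality holds in \eqref{eq-test} for $v$ and $w$.

\emph{Step 2. The norm is Euclidean.} Put $\Lambda:=S\|v\|_q^p$. On positive even continuous weights, consider
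\[
\Phi(w'):=\langle w'a\rangle-\Lambda V(w')^{p/n}.
\]
By \eqref{eq-G}, $\mathcal C$ is bounded from $C(\mathbb S^{n-1})$ to $C^2(\mathbb S^{n-1})$, so $\Phi$ is smooth by \eqref{eq-vol}. It is nonnegative by \eqref{eq-test}, and it vanishes at $w$. Hence $\Phi(w')=O(\|w'-w\|_\infty^2)$.

Fix $\theta$, let $L_t$ be as in (G) with $L=L_a$, and put $w_t:=\rho_{L_t}^{n+p}$. The Hausdorff distance between $L_t$ and $L$ is $O(t)$, so $\|w_t-w\|_\infty=O(t)$. Since $L$ is a sublevel set of $a$ and $|L_t|=|L|$, we have $\int_{L_t}a\ge\int_La$. In polar coordinates this says $\langle w_ta\rangle\ge\langle wa\rangle$. Therefore
\[
\Lambda V(w_t)^{p/n}=\langle w_ta\rangle-\Phi(w_t)\ge\Lambda V(w)^{p/n}-O(t^2).
\]
Thus the convex function $V(w_t)=|\Gamma_pL_t|/|\mathbb B|$ has a nonnegative right derivative at $t=0$. It takes the same value at $t=0$ and $t=2$, so it is constant. By (G), $\mu$ is linear.

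As $\theta$ was arbitrary, the midpoints of every family of parallel chords of $L$ lie in a hyperplane. By the Bertrand--Brunn theorem \cite[p.~86]{t96}, $L$ is an ellipsoid. Lemma \ref{lem-pos}(ii) now gives $w=1$. So $v$ is a positive multiple of a rescaling of $U$, and $P_1(v)=0$ forces the multiple to be $1$.
\end{proof}

\subsection{The local estimate}

As in \cite{lz25,fg20,fly}, we test the residual first with the error and then with the function itself.

\begin{proof}[Proof of Theorem \ref{thm-crit}]
Suppose that the theorem fails. By invariance, there are $f_k$ in minimal position that satisfy the energy hypothesis and
\[
\delta_k:=\|P(f_k)\|_{\dot W^{-1,p'}}<\frac1k\inf_{v\in\mathcal M^{(1)}_{\rm Sob}}d(f_k,v)^{1/p'} .
\]
These conditions are preserved by rescalings and changes of sign. The sequence is bounded by Lemma \ref{lem-pos}(i), so $\delta_k\to0$. By Proposition \ref{prop-compact} and Lemma \ref{lem-orth}, we may assume that $f_k=c_kg_k$, with $c_k\to1$ and $g_k=U+\varphi_k$ as in Lemma \ref{lem-local}. We reach a contradiction by showing that $d(f_k,U)\lesssim\delta_k^{p'}$.

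Write $a_k:=a_{g_k}$, $w_k:=w_{a_k}$ and $b_k:=a_k/\langle a_k\rangle-1$, and put
\[
\dot a_k(\xi):=\frac pm\int|\nabla_\xi g_k|^{p-2}\,\nabla_\xi g_k\,\nabla_\xi\varphi_k .
\]
With square brackets denoting the duality pairing,
\begin{equation}\label{eq-tested}
p\,c_k^{1-p}P(f_k)[\varphi_k]=\langle w_k\dot a_k\rangle-p\,c_k^{q-p}S\int|g_k|^{q-2}g_k\varphi_k .
\end{equation}
For every $\eta>0$ we have $\big||1+t|^{q-2}(1+t)t-t-(q-1)t^2\big|\le\eta t^2+C_\eta|t|^q$. Arguing as for \eqref{eq-exp}, we get
\begin{equation}\label{eq-pot}
S\int|g_k|^{q-2}g_k\varphi_k=N(\varphi_k)+o(d_k).
\end{equation}

For the first term in \eqref{eq-tested} we use the identity
\[
p|x+y|^{p-2}(x+y)\cdot y=|x+y|^p-|x|^p+\widetilde R(x,y),
\]
once for scalars and once for vectors. Since $a_U=S$ on the sphere, it gives
\[
\dot a_k=a_k-S+O(d_k),\qquad\langle\dot a_k\rangle=\|\nabla g_k\|_p^p-S+\int\widetilde R(\nabla U,\nabla\varphi_k).
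\]
Here and below, error terms are uniform on the sphere. The Cauchy--Schwarz inequality gives $\dot a_k=O(d_k^{1/2})$, and \eqref{eq-exp} gives $\langle a_k\rangle=S+O(d_k)$. Consequently,
\[
b_k=O(d_k^{1/2}),\quad\dot a_k=\langle a_k\rangle b_k+O(d_k),\quad M(a_k)=S+O(d_k),\quad w_k=1-sb_k+O(d_k).
\]
Since $g_k$ is in minimal position, Proposition \ref{prop-key} yields
\[
\langle(w_k-1)\dot a_k\rangle=-s\langle a_k\rangle\langle b_k^2\rangle+o(d_k)\ge-D_{\rm Sob}(g_k)+o(d_k).
\]
Adding $\langle\dot a_k\rangle$ and using \eqref{eq-exp}, we find
\[
\langle w_k\dot a_k\rangle\ge\int\widetilde R(\nabla U,\nabla\varphi_k)+\frac p2N(\varphi_k)+o(d_k).
\]
Insert this and \eqref{eq-pot} in \eqref{eq-tested}. By \eqref{eq-coercive},
\[
p\,c_k^{1-p}P(f_k)[\varphi_k]\ge\int\widetilde R(\nabla U,\nabla\varphi_k)-\frac p2N(\varphi_k)+o(d_k)\ge(c-o(1))\,d_k .
\]
On the other hand, $P(f_k)[\varphi_k]\le\delta_k\|\nabla\varphi_k\|_p\le\delta_kd_k^{1/p}$. Hence $d_k\lesssim\delta_k^{p'}$.

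Finally,
\[
O(\delta_k)=P(f_k)[f_k]=c_k^pM(a_k)-c_k^qS\|g_k\|_q^q=S(c_k^p-c_k^q)+O(d_k),
\]
so $|c_k-1|\lesssim\delta_k+d_k\lesssim\delta_k$. Since $p'\le2\le p$, we conclude that
\[
d(f_k,U)\lesssim d_k+|c_k-1|^2\lesssim\delta_k^{p'}. \qedhere
\]
\end{proof}

\end{document}
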